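\documentclass[11pt]{article}

\usepackage{fullpage, times}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\dist}{\mathbf{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{A Simple Decremental Distance Oracle with $(1+\epsilon,2)$ Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that there is a decremental distance oracle with $(1+\epsilon,2)$ stretch, constant query time and $\tO(n^{5/2})$ total cost.
The oracle consists of one table for short distances, applied $O(\log n)$ times to its own output.
Earlier proofs need an emulator and a family of centers for each distance scale, or a second oracle for long distances.
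\end{abstract}

\section{Introduction}

When a network loses edges, one would like to keep track of its distances without recomputing them.
This paper revisits a theorem of Abraham and Chechik~\cite{AC13}, found independently by Henzinger, Krinninger and Nanongkai~\cite{HKN16}, by which this can be done approximately in about $n^{5/2}$ time overall.

\paragraph{Decremental distance oracles:}
A \emph{decremental distance oracle} receives an undirected unweighted graph on $n$ nodes, followed by an online sequence of edge deletions and distance queries.
Its \emph{stretch} is $(\alpha,\beta)$ if the answer for two nodes at current distance $D$ lies between $D$ and $\alpha D+\beta$.
Its \emph{total cost} is the time spent on preprocessing and on all the deletions.
As in~\cite{AC13,HKN16}, the oracle may be randomized and the adversary is \emph{oblivious}: the deletions do not depend on the random choices.
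The notation $\tO$ hides polylogarithmic factors, and $\eps$ is a constant unless it appears in the bound.

\paragraph{Oracles based on emulators:}
Abraham and Chechik~\cite{AC13} obtained $(1+\eps,2)$ stretch with size $O(n^{5/2})$, constant query time and total cost $n^{5/2+O(1)/\sqrt{\log n}}$.
Their oracle has ten components, one of which is the emulator-based single-source algorithm of Bernstein and Roditty~\cite{BR11}.
Henzinger, Krinninger and Nanongkai~\cite{HKN16} obtained total cost $O(n^{5/2}\log^3 n/\eps)$.
They maintain a \emph{locally persevering} emulator, bound the error of \emph{monotone} Even--Shiloach trees on it, and place these trees in the multi-scale center framework of Roditty and Zwick~\cite{RZ12}.

\paragraph{Oracles that separate short and long distances:}
Dory, Forster, Nazari and de Vos~\cite{DFNV24} achieved total cost $n^{3/2+o(1)}m^{1/2}$ for graphs with $m$ edges.
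They maintain short distances with additive error $2$ and invoke a separate data structure for long distances.
Recently, Koveshi, Roditty and Sapir~\cite{KRS26} achieved $\tO(n^{7/3}/\eps^2)$, using the near-additive oracle of~\cite{HKN14} as an ingredient.

\subsection{Our contributions}

We show that long distances need no machinery of their own.
A table of short distances with additive error $2$ describes an approximate $k$-th power of the graph.
This power is again an unweighted graph that only loses edges, so the same kind of table can be maintained on it, and so on.
The powers may be dense, but the $n^{5/2}$ bound for the table holds at every density.

\begin{theorem}\label{thm:main}
For every $0<\eps\le 1$ there is a decremental distance oracle of size $O(n^2\log n)$, with constant worst case query time and expected total cost $O(n^{5/2}\log^3 n/\eps^2)$, whose answers $\hat d(s,t)$ always satisfy
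\[
\dist(s,t)\;\le\;\hat d(s,t)\;\le\;\dist(s,t)+\max\{2,\ \eps\,\dist(s,t)\}.
\]
\end{theorem}

This implies the main theorem of~\cite{AC13}, including the sharper form of the stretch stated in Section~3 of that paper.
The size and the total cost are smaller, and randomness affects only the running time.
The proof uses no earlier theorem or data structure as a black box.
Its purpose is simplicity: it does not match the dependence on $\eps$ in~\cite{HKN16} or the faster bounds of~\cite{DFNV24,KRS26}.

\paragraph{Additional related work:}
Both halves of the proof have precedents.
The guarantee of our table is essentially the two-level case of the short-distance structure of~\cite{DFNV24}, which is the closest earlier work; we only recast it as a single rule on a symmetric table.
The detour through a sampled neighbor goes back to Aingworth, Chekuri, Indyk and Motwani~\cite{ACIM99}, and the estimate in Claim~\ref{claim:lists} is the one Thorup and Zwick~\cite{TZ05} use for bunches.

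Stacking bounded-depth structures is also an old idea.
King~\cite{King99} used it for fully dynamic transitive closure and approximate distances, and Haeupler, Long and Saranurak~\cite{HLS24} stack length-reducing emulators to get constant stretch.
What we add, and have not seen elsewhere, is that the additive table can be stacked on itself, and that this proves the whole theorem.

\section{Preliminaries}

The input graph $G$ has node set $V$, with $|V|=n\ge2$.
We write $\Gamma(v)$ for the current set of neighbors of $v$, and $\dist(u,v)$ for the current distance, which is $\infty$ if $u$ and $v$ are disconnected.
Size is measured in words of $O(\log n)$ bits.
We may assume $\eps\ge 1/n$, since all $\eps\le 1/n$ give the same stretch in Theorem~\ref{thm:main}.

\subsection{Ideas from Decremental SSSP algorithms}

We borrow two ideas from single-source shortest paths (SSSP) algorithms, and prove what we need about them.
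The first, due to Even and Shiloach~\cite{ES81}, is to raise a distance label when no neighbor has a smaller one, and to charge all the work to these increments.
The second, from the monotone trees of~\cite{HKN16}, is never to lower a label, even when new neighbors become available.

\section{Decremental with $\tO(n^{5/2})$ total update time}

The oracle has two components.
The first is a table of distances up to a threshold $K$.
Maintaining it exactly would make each pair $(u,v)$ look at all neighbors of $v$.
We allow this only when $u$ belongs to a sample of about $\sqrt n$ nodes.
Any other pair looks at the sampled neighbors of $v$, whose distances to $u$ are known exactly by symmetry.
If $v$ has no sampled neighbor, then it is likely to have few neighbors, and the pair looks at all of them.

The second component is a stack of such tables, in which each level shrinks distances by a factor of about $k$.
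The additive error turns into a factor of $1+2/k$ per level, so $k=O(\log n/\eps)$ suffices.

\paragraph{The algorithm:}

\textbf{The first component}, the \emph{table}, has an integer parameter $K\ge1$.
Form a set $Q$ by picking each node independently with probability $p=1/\sqrt n$.
In the current graph, define
\[
S(v)=\begin{cases}\Gamma(v)\cap Q&\text{if this set is nonempty,}\\ \Gamma(v)&\text{otherwise,}\end{cases}
\qquad\qquad
\Gamma_u(v)=\begin{cases}\Gamma(v)&\text{if }u\in Q,\\ S(v)&\text{otherwise.}\end{cases}
\]
The table holds one integer \emph{label} $\ell(u,v)=\ell(v,u)$ for each unordered pair of nodes, including $u=v$.
All labels start at $0$.
A \emph{witness} for the ordered pair $(u,v)$ is a node $x\in\Gamma_u(v)$ with $\ell(u,x)<\ell(u,v)$.
At the start, and after each deletion, apply the following rule for as long as possible.

\begin{quote}
\textbf{Rule.} If $u\ne v$, $\ell(u,v)<K$, and neither $(u,v)$ nor $(v,u)$ has a witness, increase $\ell(u,v)$ by $1$.
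\end{quote}

Labels never decrease and never exceed $K$, so the process stops.

\begin{lemma}\label{lem:table}
Whenever the process stops, all $u,v\in V$ satisfy:\\
(1) if $\ell(u,v)<K$, then $\dist(u,v)\le\ell(u,v)$;\\
(2) $\ell(u,v)\le\dist(u,v)+2$.
\end{lemma}

\begin{proof}
(1) We use induction on $\ell(u,v)$. The case $u=v$ is trivial.
Otherwise, as the rule does not apply, one of the two orders, say $(u,v)$, has a witness $x$.
Since $x$ is a neighbor of $v$,
\[
\dist(u,v)\le\dist(u,x)+1\le\ell(u,x)+1\le\ell(u,v).
\]

(2) We show that the following invariant holds at every moment:
\[
\ell(u,v)\le\dist(u,v)\ \text{ if $u\in Q$ or $v\in Q$},\qquad\qquad \ell(u,v)\le\dist(u,v)+2\ \text{ for all $u,v$}.
\]
It holds at the start, and deletions preserve it because they do not decrease distances.
Suppose that the rule is about to increase $\ell(u,v)$.
We may assume that $D=\dist(u,v)$ is finite and, by symmetry, that either $u\in Q$ or $u,v\notin Q$.
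As $(u,v)$ has no witness, $\ell(u,v)\le\ell(u,x)$ for every $x\in\Gamma_u(v)$.
Let $y$ be a neighbor of $v$ with $\dist(u,y)=D-1$.
\begin{itemize}
\item If $u\in Q$, then $y\in\Gamma_u(v)$, so $\ell(u,v)\le\ell(u,y)\le D-1$.
\item If $u,v\notin Q$ and $v$ has no neighbor in $Q$, then $y\in\Gamma_u(v)$, so $\ell(u,v)\le\ell(u,y)\le D+1$.
\item If $u,v\notin Q$ and $v$ has a neighbor $q\in Q$, then $q\in\Gamma_u(v)$, so $\ell(u,v)\le\ell(u,q)\le\dist(u,q)\le D+1$.
\end{itemize}
In each case the invariant still holds after the increment.
\end{proof}

The cost of the table is bounded by the next two claims, whose proofs are in Appendix~\ref{sec:missing}.
In both, the initial graph and the deletion sequence are fixed independently of $Q$.

\begin{claim}\label{claim:lists}
For each $v\in V$, the expected number of nodes that ever belong to $S(v)$ is at most $2\sqrt n$.
\end{claim}

\begin{claim}\label{claim:table-cost}
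The table can be maintained in $O(n^2)$ space and $O(Kn^{5/2})$ expected total time.
\end{claim}

\textbf{The second component}, the \emph{stack}, uses the parameters
\[
h=\lceil\log_2 n\rceil,\qquad k=\lceil 10h/\eps\rceil,\qquad K=k^2+3.
\]
It consists of graphs $G_0,\dots,G_h$ on $V$, and a table $\ell_i$ for each $G_i$, with threshold $K$ and its own independent sample $Q_i$.
We set $G_0=G$, and
\[
\text{distinct nodes $u,v$ are adjacent in $G_{i+1}$}\quad\Longleftrightarrow\quad \ell_i(u,v)\le k+2 .
\]
The levels are built in the order $0,1,\dots,h$, and are updated in the same order after each deletion from $G$.
Since labels never decrease, $G_{i+1}$ only loses edges: the pairs whose label $\ell_i$ has just reached $k+3$ are passed to level $i+1$ as deletions, one at a time.

\begin{claim}\label{claim:stack-cost}
The stack can be maintained in $O(n^2\log n)$ space and $O(n^{5/2}\log^3n/\eps^2)$ expected total time.
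\end{claim}

\begin{proof}
The initial graph $G_i$ and its deletion sequence are determined by the input and by $Q_0,\dots,Q_{i-1}$.
After conditioning on these samples, Claim~\ref{claim:table-cost} applies to level $i$.
There are $h+1$ levels, and $K=O(\log^2 n/\eps^2)$.
\end{proof}

\begin{lemma}\label{lem:stack}
Once all levels are up to date, all $s,t\in V$ and $0\le i\le h$ satisfy:\\
(1) if $\ell_i(s,t)<K$, then $\dist(s,t)\le(k+2)^i\,\ell_i(s,t)$;\\
(2) $\ell_i(s,t)\le\dist(s,t)/k^i+3$.
\end{lemma}

\begin{proof}
Write $\dist_j$ for distance in $G_j$, and let $j<h$.

(1) Since $k+2<K$, Lemma~\ref{lem:table}(1) shows that the ends of an edge of $G_{j+1}$ are at distance at most $k+2$ in $G_j$.
Thus $\dist_j(s,t)\le(k+2)\,\dist_{j+1}(s,t)$, and by induction $\dist(s,t)\le(k+2)^i\,\dist_i(s,t)$.
Now apply Lemma~\ref{lem:table}(1) to $G_i$.

(2) By Lemma~\ref{lem:table}(2), distinct nodes at distance at most $k$ in $G_j$ are adjacent in $G_{j+1}$.
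Cutting a shortest path into pieces of at most $k$ edges gives $\dist_{j+1}(s,t)\le\lceil\dist_j(s,t)/k\rceil$, and by induction $\dist_i(s,t)\le\lceil\dist(s,t)/k^i\rceil$.
Now apply Lemma~\ref{lem:table}(2) to $G_i$.
\end{proof}

\paragraph{The query algorithm:}
Given $s$ and $t$, let $i$ be the lowest level with $\ell_i(s,t)<K$, and return
\[
\hat d(s,t)=(k+2)^i\,\ell_i(s,t).
\]
If there is no such level, return $\infty$.

\begin{lemma}\label{lem:stretch}
If $D=\dist(s,t)$, then $D\le\hat d(s,t)\le D+\max\{2,\eps D\}$.
\end{lemma}

\begin{proof}
The lower bound is Lemma~\ref{lem:stack}(1).
For the upper bound we may assume that $D$ is finite.
Then $D<n\le k^h$, so $\ell_h(s,t)<4\le K$ by Lemma~\ref{lem:stack}(2), and the level $i$ exists.
If $i=0$, the answer is at most $D+2$ by Lemma~\ref{lem:table}(2).

If $i\ge1$, then $k^2+3=\ell_{i-1}(s,t)\le D/k^{i-1}+3$, which means that $D/k^i\ge k$.
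Hence $\ell_i(s,t)\le D/k^i+3\le(1+3/k)\,D/k^i$, and
\[
\hat d(s,t)\le\Bigl(1+\frac2k\Bigr)^{i}\Bigl(1+\frac3k\Bigr)D\le e^{5h/k}D\le e^{\eps/2}D\le(1+\eps)D. \qedhere
\]
\end{proof}

\subsection{Answering Queries in $O(1)$ Time}

For each pair $s,t$, store the lowest level $i$ with $\ell_i(s,t)<K$, or $h+1$ if there is none.
Whenever a label of the pair reaches $K$, advance this index for as long as it points to a label equal to $K$.
Such labels never change again, so the index only moves up, and all the indices together cost $O(n^2h)$ time.
By Lemma~\ref{lem:stretch} every finite answer is at most $2n$, so it suffices to tabulate the powers of $k+2$ up to $2n$.
A query now takes three lookups and one multiplication.
Together with Claim~\ref{claim:stack-cost} and Lemma~\ref{lem:stretch}, this proves Theorem~\ref{thm:main}.

\appendix

\section{Missing proofs}\label{sec:missing}

\begin{proof}[Proof of Claim~\ref{claim:lists}]
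Let $X$ be the degree of $v$ at the first moment when it has no neighbor in $Q$, and let $X=0$ if this never happens.
At most $|Q|+X$ nodes ever belong to $S(v)$.
List the initial neighbors of $v$ in reverse order of the deletion of their edges to $v$, starting with those whose edges are never deleted.
This list does not depend on $Q$, and $\Gamma(v)$ is always a prefix of it.
So $X\ge j$ implies that its first $j$ nodes are outside $Q$.
Therefore $\mathbb{E}[X]\le\sum_{j\ge1}(1-p)^j\le 1/p=\sqrt n$.
Finally, $\mathbb{E}[|Q|]=\sqrt n$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:table-cost}]
Store the sets $\Gamma(v)$, $S(v)$ and $S^{-1}(x)=\{v: x\in S(v)\}$ as doubly linked lists, with $n\times n$ arrays of pointers to their entries.
When an edge is deleted, remove its entries, and if some $S(v)$ becomes empty, refill it with $\Gamma(v)$.
A node enters $S(v)$ at most once, since it leaves only when its edge to $v$ is deleted.
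So these lists cost $O(n^2)$ time in total.

Store also the number of witnesses of each ordered pair, and a doubly linked list of the pairs to which the rule applies.
Membership of a pair in this list depends only on its label and its two counters, so the list is updated in $O(1)$ time per change.
The space is $O(n^2)$, and there are at most $Kn^2$ increments.
It remains to bound the time spent on the counters.

Call a triple $(u,v,x)$ \emph{active} while $x\in\Gamma_u(v)$.
It contributes $1$ to the counter of $(u,v)$ if it is active and $\ell(u,x)<\ell(u,v)$, and $0$ otherwise.
We revise its contribution when it becomes active, when it becomes inactive, and when one of these two labels increases while it is active.
This happens at most $2K+2$ times.
The triples are not stored, as those that need revision can be listed in $O(1)$ time each:
\begin{itemize}
\item When $x$ is put into or removed from $\Gamma(v)$, they are $(u,v,x)$ for $u\in Q$.
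For $S(v)$, they are $(u,v,x)$ for $u\notin Q$.
This also covers the initialization.
\item When $\ell(a,b)$ increases, those with first coordinate $a$ are $(a,b,x)$ for $x\in\Gamma_a(b)$, and $(a,v,b)$ for $v\in\Gamma(b)$ if $a\in Q$, or for $v\in S^{-1}(b)$ if $a\notin Q$.
Those with first coordinate $b$ are found symmetrically.
\end{itemize}
By Claim~\ref{claim:lists}, the expected number of triples that are ever active is at most $\mathbb{E}[|Q|]\cdot n^2+n^2\cdot2\sqrt n=3n^{5/2}$.
The expected total time is therefore $O(Kn^{5/2})$.
\end{proof}

\end{document}
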